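\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{step}{Step}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Non-uniqueness with smooth coefficients]{Non-uniqueness for Kimura diffusions with smooth coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diffusion on $\RR^d$ with bounded smooth coefficients is determined by its generator, however degenerate the generator may be. In population genetics the covariance matrix is smooth but is nonnegative only on the state space, and uniqueness has been proved for one class of models at a time. We show that smoothness alone is not enough. We construct an operator with $C^\infty$ coefficients on a compact subset of $\RR^7$ whose martingale problem has a continuum of mutually singular solutions. Away from a single point, it is a Kimura operator with positive weights on a manifold with corners. Its parabolic equation has no classical solution for generic smooth initial data. For each finite $k$, we also construct an operator with $C^k$ coefficients on a compact semialgebraic set for which the martingale problem and the forward Kolmogorov equation have a continuum of solutions for every initial distribution.
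\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Introduction}

A diffusion model for gene frequencies is specified by its infinitesimal means and covariances. These are computed from a discrete model, and they define an operator
\begin{equation}
\label{eq:L}
L=\sum_{i,j=1}^d a_{ij}(x)\partial_i\partial_j+\sum_{i=1}^d b_i(x)\partial_i
\end{equation}
on a compact state space $E\subset\RR^d$. The first question about such a model is whether $L$ determines the process. Its analytic counterpart is whether the initial-value problem
\begin{equation}
\label{eq:IVP}
u_t-Lu=0\quad\hbox{on }(0,T]\times E,\qquad u(0,\cdot)=f\quad\hbox{on }E,
\end{equation}
posed without boundary conditions, has a solution that is regular up to the boundary.

Suppose that $a$ is nonnegative definite on all of $\RR^d$ and has bounded second derivatives, and that $b$ is Lipschitz. Then $\sqrt a$ is Lipschitz and the process is unique, with no assumption of ellipticity \cite{Freidlin, Phillips_Sarason, Stroock_Varadhan}. This theorem does not apply in population genetics, because a covariance such as $x(1-x)$ changes sign across $\partial E$. Substitutes were found by S.~Ethier for the Wright--Fisher operator on the simplex \cite{Ethier}, by C.~Epstein, R.~Mazzeo and C.~Pop for Kimura operators on manifolds with corners \cite{Epstein_Mazzeo, Pop_smooth, Pop_SDE}, and by D.~Filipovi\'c and M.~Larsson for polynomial diffusions on arbitrary compact sets \cite{Filipovic_Larsson}. It is natural to expect that these results are instances of a single theorem, saying that a generator with smooth coefficients determines the diffusion on any state space that it preserves. We prove that this is false.

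A \emph{solution of the martingale problem} for $L$ on $E$, or simply a \emph{solution}, is a probability measure on $C([0,\infty);E)$ under which
\begin{equation}
\label{eq:MP}
f(X_t)-\int_0^t Lf(X_s)\,ds
\end{equation}
is a martingale for all $f\in C^\infty(\RR^d)$. We say that $L$ is \emph{admissible at} $x\in E$ if $Lf(x)\le 0$ for every smooth function $f$ whose restriction to $E$ has a local maximum at $x$. We say that $L$ is \emph{admissible on} $E$ if this holds at all points of $E$. For continuous coefficients, admissibility on $E$ is equivalent to the existence of a solution from every point of $E$; see \S\ref{sec:MP} and \cite[Lemma 2.3]{Filipovic_Larsson}.

Following \cite{Epstein_Mazzeo}, we call $L$ a \emph{Kimura operator with positive weights} near a point of $E$ if there are smooth local coordinates centered at that point in which $E=\{x_1,\dots,x_n\ge 0\}$ and
\begin{equation}
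\label{eq:Kimura}
\begin{aligned}
L&=\sum_{i\le n}x_i\alpha_{ii}\partial_i^2+\sum_{\substack{i,j\le n\\ i\ne j}}x_ix_j\alpha_{ij}\partial_i\partial_j
+\sum_{i\le n<j}x_i\alpha_{ij}\partial_i\partial_j\\
&\quad+\sum_{i,j>n}\alpha_{ij}\partial_i\partial_j+\sum_{i=1}^d\beta_i\partial_i .
\end{aligned}
\end{equation}
Here the functions $\alpha_{ij}$ and $\beta_i$ are smooth, $\alpha_{ii}>0$ and $\beta_i>0$ for $i\le n$, and the matrix $(\alpha_{ij})_{i,j>n}$ is positive definite. At an interior point we have $n=0$, and the condition is ellipticity.

We prove the following results.

\begin{thm}[Non-uniqueness with $C^\infty$ coefficients]
\label{thm:Smooth}
There are a compact set $E\subset\RR^7$, a point $o\in E$, and an operator $L$ with coefficients in $C_c^\infty(\RR^7)$, admissible on $E$, with the following properties.
\begin{enumerate}
\item The set $E\setminus\{o\}$ is a smooth seven-dimensional manifold with corners, and $L$ is a Kimura operator with positive weights near each of its points.
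\item The martingale problem has solutions $\PP^\zeta$, $\zeta\in[2,8]$, all started at $o$, which are pairwise singular on $\sigma(X_s:s\le t)$ for every $t>0$.
\end{enumerate}
\end{thm}

The set $E$ is a cusp with convex cross-sections and tip $o$. The drift does not vanish at $o$, so the non-uniqueness does not come from waiting at a point of equilibrium.

For Kimura operators, problem \eqref{eq:IVP} with continuous data has a continuous solution, which is smooth up to the boundary for $t>0$ \cite[Theorem 1.5]{Pop_smooth}. One exceptional point is enough to destroy this result, even for smooth data.

\begin{cor}[Failure of the parabolic theory]
\label{cor:PDE}
The pair $(E,L)$ in Theorem \ref{thm:Smooth} can be chosen so that the following also hold.
\begin{enumerate}
\item For all $f$ in a dense $G_\delta$ subset of $C^\infty(\RR^7)$, and all $T>0$, there is no function
$$
u\in C([0,T]\times E)\cap C^\infty\big((0,T]\times(E\setminus\{o\})\big)
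$$
such that $u(0,\cdot)=f$ on $E$ and $u_t=Lu$ on $(0,T]\times(E\setminus\{o\})$.
\item No Feller semigroup on $C(E)$ has a generator that agrees with $L$ on all smooth functions.
\end{enumerate}
\end{cor}

In Theorem \ref{thm:Smooth} the cusp is thin to infinite order, and its tip cannot be reached from other points. Both features can be removed if we ask only for a finite, but arbitrary, number of derivatives.

\begin{thm}[Non-uniqueness for every initial distribution]
\label{thm:Everywhere}
Let $k\ge2$ be an integer. There are a dimension $d=O(\log k)$, a compact semialgebraic set $E\subset\RR^d$ equal to the closure of its interior, and an operator $L$ with coefficients in $C_c^k(\RR^d)$, admissible on $E$, such that the following hold for every probability measure $\mu$ on $E$.
\begin{enumerate}
\item The martingale problem has pairwise singular solutions $\PP_\mu^\zeta$, $\zeta\in[2,8]$, with initial distribution $\mu$.
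\item The curves of marginal laws $t\mapsto\PP_\mu^\zeta(X_t\in\cdot)$ are pairwise distinct. In particular, the forward equation $\partial_t\mu_t=L^*\mu_t$, $\mu_0=\mu$, has a continuum of weakly continuous solutions consisting of probability measures on $E$.
\end{enumerate}
\end{thm}

\begin{rmk}[Scope of the results]
In dimension one, smooth coefficients give uniqueness on every compact set, by the Yamada--Watanabe theorem \cite{Yamada_Watanabe}. We have not tried to find the least dimension in which uniqueness fails. We do not know whether Theorem \ref{thm:Everywhere} has a $C^\infty$ version, or whether uniqueness can fail for real-analytic coefficients.
\end{rmk}

Both constructions carry a real number $\zeta$ from scale zero to a positive scale. Let $B$ be a Brownian motion, let $z=R\zeta$ be a constant with $\zeta\in[1,9]$, and set $y=\sqrt z\,B$ and $q=B^2$. Then
$$
d\langle y\rangle=z\,dt,\qquad d\langle y,q\rangle=2y\,dt,\qquad d\langle q\rangle=4q\,dt .
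$$
The covariances are polynomial, and yet $y/\sqrt q=\pm\sqrt{R\zeta}$ is an exact square root. A drift that is affine in $y$, and has small derivatives, can then store the number $5\pm\sqrt\zeta$ at the much larger scale $R^{2/3}$. The sign is random, but the map $s\mapsto(s-5)^2$ recovers $\zeta$ in either case.

After $m$ such steps the scale is $r=R^{(2/3)^m}$, and $\zeta$ is recovered by the $m$-th iterate of this map. The iterate is a nonlinear function of a variable of size $r$. To use it in a drift with small $C^k$ norm we must multiply it by a factor smaller than $r^k$. When $(3/2)^m$ is large compared with $k$, this factor can still be much larger than $R$. We have then copied $\zeta$ itself to a larger scale. Infinitely many such stages fit into a finite time interval, and the value that they transmit is not fixed by the starting point.

\subsection{Comparison with previous research}
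The classical examples of non-uniqueness in law for diffusions use rough coefficients. Girsanov's example is $dX=|X|^\alpha\,dW$ with $0<\alpha<1/2$ \cite{Girsanov}. Nadirashvili's example is uniformly elliptic, with discontinuous coefficients \cite{Nadirashvili}. For operators of Kimura type on an orthant, uniqueness is proved in \cite{ABBP} for continuous coefficients and a strictly inward drift, and in \cite{Bass_Perkins} for H\"older coefficients and a weakly inward drift. The counterexample in \cite{ABBP} has a drift with a logarithmic modulus of continuity. The loss of regularity for smooth Kolmogorov equations in \cite{HHJ} is caused by the behavior of the coefficients at infinity, and the processes considered there are unique.

The closest earlier result that we know is due to J.~Kallsen and P.~Kr\"uhner \cite{Kallsen_Kruhner}. They show that an analytic symbol need not determine a Markov process \emph{with jumps}. Their solutions also start from a point and retain a parameter through all scales, because they jump within geometric progressions. They observe that this cannot happen for continuous processes with a $C^2$ symbol on $\RR^d$. Theorem \ref{thm:Smooth} shows that it does happen for continuous processes once the covariance is required to be nonnegative only on the state space.

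Existence of diffusions with smooth covariance on an arbitrary closed set is characterized in \cite{ABI}. Uniqueness on an arbitrary compact set holds when $a$ is quadratic and $b$ is affine \cite[Theorem 4.2]{Filipovic_Larsson}. To our knowledge, no example of non-uniqueness was previously known for a diffusion on a compact set with $a$ and $b$ of class $C^\infty$.

Two ingredients of our construction are familiar. The triple $(z,y,q)$ above is a degenerate Wishart process \cite{Bru}, and the bounded version that we use is a rescaled polynomial diffusion on the disc \cite{Larsson_Pulido}. Stages that accumulate at the initial time occur in Tsirelson's equation \cite{Tsirelson}, and, with flat coefficients, in the smooth counterexamples of Pli\'s to unique continuation \cite{Plis}.

\subsection{Applications of the main results}
The solutions above are $E$-valued weak solutions of $dX=b(X)\,dt+\sqrt{2a(X)}\,dW$. Thus uniqueness in law, and with it pathwise uniqueness, can fail for this equation when $a$ and $b$ are smooth. By \cite[Theorem 4.4.1]{Ethier_Kurtz}, in neither example does the closure of $L$ on smooth functions generate a contraction semigroup on $C(E)$. Finally, a diffusion approximation is usually justified by proving that the discrete generators converge on smooth functions. Theorem \ref{thm:Everywhere} shows that the limiting generator may fail to identify even the one-dimensional distributions of the limit, on a semialgebraic state space and from a smooth initial density.

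\subsection{Outline of the article}
In \S\ref{sec:MP} we collect what we need about martingale problems on compact sets. In \S\ref{sec:Root} we prove the estimate for one square root. Theorem \ref{thm:Smooth} and Corollary \ref{cor:PDE} are proved in \S\ref{sec:Smooth}, and Theorem \ref{thm:Everywhere} in \S\ref{sec:Everywhere}.

\subsection{Notations and conventions}
We denote the canonical process by $X$ and its filtration by $(\cF_t)$. The $C^k$ norm of an operator is the largest $C^k$ norm of its coefficients. Only the values of the coefficients on $E$ enter the martingale problem, so compact support can always be arranged by a cutoff. We write $P^{\circ m}$ for the $m$-th iterate of a function $P$. Three smooth functions on $\RR$ are fixed throughout:
\begin{itemize}
\item a nondecreasing function $\chi$, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$;
\item a compactly supported function $p$, with $p(s)=(s-5)^2$ on $[1,9]$;
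\item a $1$-Lipschitz function $\varpi:\RR\to[1,9]$, with compactly supported derivative, such that $\varpi(s)=s$ on $[2,8]$.
\end{itemize}

\section{Martingale problems on compact sets}
\label{sec:MP}

Let $L$ have continuous coefficients and be admissible on a compact set $E$. By \cite[Theorem 4.5.4]{Ethier_Kurtz}, a densely defined operator on $C(E)$ that satisfies the positive maximum principle and annihilates constants has a c\`adl\`ag solution of its martingale problem for every initial distribution. Conditionally on $\cF_s$, apply \eqref{eq:MP} first to $|x-X_s|^2$ and then to $|x-X_s|^4$. This gives
\begin{equation}
\label{eq:Tight}
\EE|X_t-X_s|^4\le C|t-s|^2,
\end{equation}
where $C$ depends only on $E$ and on a bound for the coefficients on $E$. Hence the paths are continuous, and solutions exist in the sense of \S\ref{sec:Introduction}.

Estimate \eqref{eq:Tight} also shows that solutions $\PP_n$ for operators $L_n$ with uniformly bounded coefficients form a tight family. If $\PP_n\to\PP$ weakly and $L_nf\to Lf$ uniformly on $E$, then \eqref{eq:MP} is a $\PP$-martingale for this $f$.

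Under any solution, $X$ is a continuous semimartingale with drift $b(X)$ and covariance $2a(X)$. In particular, $dX^i=b_i(X)\,dt$ on any time interval on which $a_{ii}(X)=0$.

\subsection{Criteria for admissibility}
Admissibility at a point is preserved by convergent sums with nonnegative coefficients, by smooth changes of coordinates, and by enlarging the set. If an operator differentiates only along an affine subspace through the point, it suffices to check admissibility on a subset of $E$ lying in that subspace.

\begin{lem}[Sufficient conditions]
\label{lem:Admissible}
The operator $L$ is admissible at $x\in E$ in each of the following cases.
\begin{enumerate}
\item We have $a(x)=0$, and $E$ contains points $x+tb(x)+o(t)$ as $t\downarrow0$.
\item Near $x$ we have $E=\{\Phi_1,\dots,\Phi_n\ge0\}$, where $n\ge0$ and the smooth functions $\Phi_i$ vanish at $x$ and have independent gradients there. Moreover, $a(x)\ge0$, and $a(x)\nabla\Phi_i(x)=0$ and $L\Phi_i(x)\ge0$ for all $i$.
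\end{enumerate}
\end{lem}

\begin{proof}
Let $f|_E$ have a local maximum at $x$. In the first case, Taylor's formula gives $b(x)\cdot\nabla f(x)\le0$. In the second, take $\Phi_1,\dots,\Phi_n$ as the first $n$ coordinates. For $i\le n$, the $i$-th row of $a(x)$ vanishes, $b_i(x)\ge0$ and $\partial_if(x)\le0$. In the remaining variables, $f$ has zero gradient and nonpositive Hessian at $x$. Hence $Lf(x)\le0$.
\end{proof}

\begin{lem}[Sums with Kimura operators]
\label{lem:Sum}
Suppose that, near a point of $E$, the operator $L_1$ is a Kimura operator with positive weights, and $L_2$ is admissible and has smooth coefficients. Then $L_1+L_2$ is a Kimura operator with positive weights near this point.
\end{lem}

\begin{proof}
Use coordinates in which $L_1$ has the form \eqref{eq:Kimura}, and let $a$ and $b$ be the coefficients of $L_2$. Testing with minus the square of an affine function shows that $a\ge0$ on $E$. Let $i\le n$. For every $\lambda>0$, the function $-x_i+\lambda x_i^2$ has a local maximum on $E$ at each point of the face $\{x_i=0\}$. Therefore $a_{ii}=0$ and $b_i\ge0$ on this face. Since $a\ge0$, the whole $i$-th row of $a$ vanishes there. By Taylor's formula, $L_2$ has the form \eqref{eq:Kimura} with smooth coefficients, and at the origin $\alpha_{ii}\ge0$ and $\beta_i\ge0$ for $i\le n$, and $(\alpha_{ij})_{i,j>n}\ge0$. Adding $L_1$ makes these inequalities strict at the origin, and hence near it.
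\end{proof}

\subsection{Solutions with a prescribed label}
The next lemma turns an estimate for each stage into a solution that remembers a given number.

\begin{lem}[Passage to the limit]
\label{lem:Label}
Let $L$ have continuous coefficients, let $\zeta\in[2,8]$, and let $s_j\downarrow0$. For $j\ge j_0$, let $D_j$ be a continuous function on $E$. Suppose that $x_J\to o$ in $E$, that $D_J(x_J)=\zeta$, and that $\PP_J$ is a solution started at $x_J$ such that
\begin{equation}
\label{eq:Label_hyp}
\EE_J\left|D_j(X_{s_j-s_J})-\varpi\big(D_{j+1}(X_{s_{j+1}-s_J})\big)\right|\le2^{1-j},\qquad j_0\le j<J.
\end{equation}
Then $(\PP_J)$ has weak limit points. Each limit point $\PP^\zeta$ is a solution started at $o$, and it satisfies
\begin{equation}
\label{eq:Label}
\EE^\zeta\left|D_j(X_{s_j})-\zeta\right|\le2^{2-j},\qquad j\ge j_0.
\end{equation}
In particular, $D_j(X_{s_j})\to\zeta$ almost surely under $\PP^\zeta$.
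\end{lem}

\begin{proof}
Fix $J$, and let $e_j=\EE_J|D_j(X_{s_j-s_J})-\zeta|$. Then $e_J=0$. Since $\varpi$ is $1$-Lipschitz and fixes $\zeta$, we have $e_j\le2^{1-j}+e_{j+1}$. Thus $e_j\le2^{2-j}$. Now fix $j$, and let $J\to\infty$ along a convergent subsequence, using \eqref{eq:Tight}. This gives \eqref{eq:Label}. The last assertion holds because the bounds in \eqref{eq:Label} are summable.
\end{proof}

We shall verify \eqref{eq:Label_hyp} with the help of an elementary inequality. If $P$ is $\Lambda$-Lipschitz, with $\Lambda\ge1$, then telescoping the sequence $P^{\circ i}(\zeta_i)$ gives
\begin{equation}
\label{eq:Telescope}
\left|P^{\circ m}(\zeta_m)-\zeta_0\right|\le\Lambda^m\sum_{i=1}^m\left|P(\zeta_i)-\zeta_{i-1}\right|
\end{equation}
for all real numbers $\zeta_0,\dots,\zeta_m$.

\section{A square root computed by a polynomial diffusion}
\label{sec:Root}

We call a triple of coordinates $(z,y,q)$ a \emph{register}. For $\rho>0$ and $z\ge0$, let
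$$
Q_\rho(q)=2q-\frac{q^2}\rho,\qquad
\cE(z,\rho)=\left\{(y,q):0\le q\le2\rho,\ y^2\le zQ_\rho(q)\right\}.
$$
The set $\cE(z,\rho)$ is a filled ellipse if $z>0$, and a segment if $z=0$. It increases with both $z$ and $\rho$. We consider the operator
\begin{equation}
\label{eq:G}
G_\rho=z\rho\,\partial_y^2+\rho^2\partial_q^2-\big(y\partial_y+(q-\rho)\partial_q\big)^2 .
\end{equation}
Its coefficients are polynomials in $(z,y,q,\rho)$, and it does not differentiate in $z$.

\begin{lem}[Properties of $G_\rho$]
\label{lem:G}
For every $z\ge0$, the operator $G_\rho$ is admissible on $\cE(z,\rho)$. Let $\Phi=zQ_\rho(q)-y^2$ and $v=q/\rho-1$, and let $T_l$ be the Chebyshev polynomial of degree $l$. Then
\begin{equation}
\label{eq:Eigen}
G_\rho\Phi=-4\Phi,\qquad G_\rho T_l(v)=-l^2T_l(v).
\end{equation}
\end{lem}

\begin{proof}
For $z>0$, set $u=y/\sqrt{z\rho}$. Then $Q_\rho(q)=\rho(1-v^2)$, the ellipse becomes the unit disc, and
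$$
G_\rho=\partial_u^2+\partial_v^2-(u\partial_u+v\partial_v)^2,\qquad \Phi=z\rho(1-u^2-v^2).
$$
This gives the first identity. On functions of $v$ the operator is $(1-v^2)\partial_v^2-v\partial_v$, which gives the second. Both identities extend to $z=0$ by continuity.

At the point $\omega=(u,v)$, the second-order coefficient matrix is $I-\omega\otimes\omega$. It is nonnegative on the disc, and it annihilates the normal vector on the circle, where also $G_\rho\Phi=0$. So Lemma \ref{lem:Admissible}(2) applies. For $z=0$, the operator equals $(1-v^2)\partial_v^2-v\partial_v$ at all points of the segment, and the same criterion applies in one dimension.
\end{proof}

Given $R>0$ and $\rho,\theta\in(0,1]$, we set $\kappa=\theta^3\rho$ and define the smooth function
\begin{equation}
\label{eq:h}
h_{R,\rho,\theta}(y,q)=\frac{y}{R^{1/2}\left(Q_\rho(q)^2+\kappa^2\right)^{1/4}} .
\end{equation}
The next lemma says that this function computes $\pm\sqrt{z/R}$, provided that the diffusion starts near the point $(0,0)$ of the ellipse and runs for a time $\theta$.

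\begin{lem}[The square root]
\label{lem:Root}
Let $h=h_{R,\rho,\theta}$.
\begin{enumerate}
\item We have $h^2\le z/R$ on $\cE(z,\rho)$.
\item For every $k$ and every bounded set $B\subset\RR^2$, we have
$$
\|h\|_{C^k(B)}\le C(k,B)\,R^{-1/2}\kappa^{-4k-1}.
$$
\item Let $\vartheta\ge0$ be a continuous function on $[t_0,t_1]$ with integral $\theta$. Let $(z,y_t,q_t)$ be a continuous process on $[t_0,t_1]$ that solves the martingale problem for $\vartheta(t)G_\rho$. Suppose that the random variable $z$ lies in $[0,16R]$, that $(y_t,q_t)\in\cE(z,\rho)$ for all $t$, and that $\EE q_{t_0}\le2\kappa$. Then
$$
\EE\left|h(y_{t_1},q_{t_1})^2-z/R\right|\le C_0\sqrt\theta,
$$
where $C_0$ is an absolute constant.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Q=Q_\rho(q)$ and $U=Q^2+\kappa^2$. On $\cE(z,\rho)$ we have $Q\ge0$ and $\Phi\ge0$, and so
\begin{equation}
\label{eq:h_error}
0\le\frac zR-h^2=\frac{z(\sqrt U-Q)+\Phi}{R\sqrt U}\le\frac{z\kappa+\Phi}{R\sqrt U}.
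\end{equation}
This proves (1). On $B$ we have $U\ge\kappa^2$, and all derivatives of $U$ are bounded by $C\rho^{-2}\le C\kappa^{-2}$. The chain rule now gives (2).

We turn to (3). If $f$ is a polynomial with $G_\rho f=-\lambda f$, then the expectation of $f$ is multiplied by $e^{-\lambda\theta}$ between the times $t_0$ and $t_1$. Since $0\le\Phi\le2zq$, the first identity in \eqref{eq:Eigen} yields
\begin{equation}
\label{eq:Phi_small}
\EE\,\Phi(z,y_{t_1},q_{t_1})\le64R\kappa .
\end{equation}
Let $v_t=q_t/\rho-1$, and let $\Theta=\arccos v_{t_0}+\sqrt{2\theta}\,\mathcal N$, where $\mathcal N$ is an independent standard normal variable. By the second identity in \eqref{eq:Eigen}, we have $\EE T_l(v_{t_1})=\EE\cos(l\Theta)$ for all $l$. Hence $v_{t_1}$ has the law of $\cos\Theta$, and $Q_\rho(q_{t_1})$ has the law of $\rho\sin^2\Theta$. The density of $\Theta$ modulo $\pi$ is at most $C/\sqrt\theta$. Therefore
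$$
\PP\left(Q_\rho(q_{t_1})\le\rho\theta^2\right)=\PP\left(|\sin\Theta|\le\theta\right)\le C\sqrt\theta .
$$
On this event the error is at most $16$. On its complement we have $\sqrt U\ge\rho\theta^2$, so \eqref{eq:h_error} and \eqref{eq:Phi_small} bound the contribution to the expectation by $80\kappa/(\rho\theta^2)=80\theta$.
\end{proof}

\section{Non-uniqueness with smooth coefficients}
\label{sec:Smooth}

We write points of $\RR^7$ as $x=(\tau,\xi^0,\xi^1)$, where $\tau$ is a clock and $\xi^0,\xi^1\in\RR^3$ are two registers. We first construct a degenerate operator $L_0$ under which the clock runs at unit speed for $\tau\le1$, and then perturb it to a Kimura operator. The scales are
\begin{equation}
\label{eq:Scales}
r_n=e^{-(3/2)^n},\qquad\theta_n=e^{-(5/4)^n},\qquad\rho_n=\theta_n^{12}.
\end{equation}
Thus $r_{n+1}=r_n^{3/2}$ and $\rho_{n+1}=\theta_n^3\rho_n$, and $r_n$ tends to zero faster than any power of $\theta_n$. We use only indices $n$ so large that $r_{n+1}/r_n\le\theta_n\le1/9$. A register is \emph{at level $n$} if it lies in the set
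$$
K^n=\left\{(z,y,q):r_n\le z\le9r_n,\ (y,q)\in\cE(z,\rho_n)\right\}.
$$

\subsection{The state space and the operator $L_0$}
A \emph{step to level $n$} occupies an interval $[\tau_0,\tau_0+\ell]$ of the clock. It takes one register, called active, from level $n+1$ to level $n$. The other register, called passive, does not move. We denote the active register by $(z,y,q)$.

Divide the interval into five equal \emph{phases}. For $i=1,\dots,5$, let $\chi_i(\tau)=\chi(5(\tau-\tau_0)/\ell-i+1)$, so that $\chi_i$ increases from $0$ to $1$ inside the $i$-th phase. Define
\begin{align*}
\rho(\tau)&=\rho_{n+1}+(\rho_n-\rho_{n+1})\chi_1(\tau),\\
R(\tau)&=r_{n+1}+(r_n-r_{n+1})\chi_4(\tau),\\
H(\tau,z)&=z+(9r_{n+1}-z)\big(\chi_3(\tau)-\chi_5(\tau)\big).
\end{align*}
During the step, the active register ranges over the set
\begin{equation}
\label{eq:Section}
\left\{(z,y,q):R(\tau)\le z\le9R(\tau),\ y^2\le H(\tau,z)\,Q_{\rho(\tau)}(q)\right\}.
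\end{equation}
This set equals $K^{n+1}$ near the beginning of the step, and $K^n$ near its end. The operator of the step is $\partial_\tau+A$, where
\begin{equation}
\label{eq:A}
A=\theta_n\chi_2'(\tau)\,G_{\rho_n}+R'(\tau)\,g\,\partial_z .
\end{equation}
So the register diffuses in the second phase, and the number $g$ is written into $z$ in the fourth. In the other phases only the set \eqref{eq:Section} changes.

There are two kinds of steps. In a \emph{root step},
\begin{equation}
\label{eq:g_root}
g=5+h_{r_{n+1},\rho_n,\theta_n}(y,q).
\end{equation}
In a \emph{copy step}, $g$ is a function of the passive register with values in $[1,9]$. In the fourth phase we have $H=9r_{n+1}$ and $\rho(\tau)=\rho_n$. By Lemma \ref{lem:Root}(1), it follows that in both kinds of steps
\begin{equation}
\label{eq:g_range}
1\le g\le9\quad\hbox{on the set \eqref{eq:Section} during the fourth phase.}
\end{equation}

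We now arrange the steps in stages. Let $s_j=2^{-j}$, and let $j_0$ be a large integer, to be fixed in Lemma \ref{lem:Stage}. For $j\ge j_0$, \emph{stage $j$} occupies the interval $[s_{j+1},s_j]$, so that stages with larger indices come earlier. Its active register is $\xi^{j\bmod2}$, and its passive register ranges over $K^{(j+1)^2}$. The stage consists of $4j+4$ steps of equal length, which take the active register from level $(j+2)^2$ to level $j^2$. Note that the levels of both registers match at the common endpoint of consecutive stages.

Let $z^{(j)}$ be the first coordinate of the active register of stage $j$, and define
\begin{equation}
\label{eq:D}
D_j(x)=p^{\circ(4j+3)}\big(z^{(j)}/r_{j^2}\big).
\end{equation}
The first step of stage $j$ is the copy step with $g=\varpi(D_{j+1})$. The other $4j+3$ steps are root steps.

For $0<\tau\le s_{j_0}$, let $K_\tau\subset\RR^6$ be the product of the ranges of the two registers. For $s_{j_0}\le\tau\le2$, let $K_\tau=K_{s_{j_0}}$. Set $A=0$ for $\tau\notin(0,s_{j_0})$. Choose a smooth function $\beta\ge0$ with $\beta=1$ on $(-\infty,1]$ and $\beta(2)=0$. With $o$ denoting the origin, we define
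\begin{equation}
\label{eq:E}
E=\{o\}\cup\left\{(\tau,\xi):0<\tau\le2,\ \xi\in K_\tau\right\},\qquad L_0=\beta(\tau)\partial_\tau+A .
\end{equation}

\begin{prop}[Properties of $E$ and $L_0$]
\label{prop:L0}
The set $E$ is compact, its sections $K_\tau$ are convex, and $E\setminus\{o\}$ is a smooth manifold with corners. The operator $L_0$ has coefficients in $C^\infty(\RR^7)$ and is admissible on $E$.
\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}[Geometry]
For each register, the functions $R$, $\rho$ and $H$ of the successive steps and periods of rest fit together smoothly on $0<\tau\le2$. The function $H$ is affine in $z$ and positive on the set \eqref{eq:Section}. Hence $y^2/H$ is convex, and so is this set.

The functions $z-R$ and $9R-z$ do not vanish together, do not depend on $(y,q)$, and have nonzero derivative in $z$. The gradient of $HQ_\rho-y^2$ in $(y,q)$ is $(-2y,2H(1-q/\rho))$, which is nonzero where $HQ_\rho=y^2$. Thus, at each point of $E\setminus\{o\}$, the gradients of the vanishing defining functions, including $2-\tau$, are independent. So $E\setminus\{o\}$ is a manifold with corners.

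In stage $j$ we have $\tau\ge2^{-j-1}$, and $|\xi|\le C\theta_{j^2}$ for all $\xi\in K_\tau$. Hence
\begin{equation}
\label{eq:Thin}
\sup\{|\xi|:\xi\in K_\tau\}=o(\tau)\quad\hbox{as }\tau\downarrow0.
\end{equation}
In particular, $E$ is compact.
\end{step}

\begin{step}[Smoothness]
The operator $A$ vanishes near the endpoints of every step, so it is smooth on $\{\tau\ne0\}$. Fix $k$, and let $\xi$ range over a bounded set. It suffices to show that the $C^k$ norm of $A$ over stage $j$ tends to zero as $j\to\infty$. Below, $C$ does not depend on $j$.

Consider a step to level $n$ in stage $j$, so that $n\ge j^2$. The step has length $2^{-j-1}/(4j+4)$, and hence $\|\chi_i'\|_{C^k}\le C^j$. The first term of \eqref{eq:A} therefore has norm at most $C^j\theta_n$. In a root step, Lemma \ref{lem:Root}(2), with $\kappa=\rho_{n+1}$, bounds the norm of the second term by
$$
C^jr_n\,r_{n+1}^{-1/2}\rho_{n+1}^{-4k-1}=C^jr_n^{1/4}\theta_n^{-15(4k+1)} .
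$$
This is at most $C^j\theta_n$ when $j$ is large.

In the copy step we have $n=(j+1)^2+2j+2$. Since $\|f\circ p\|_{C^k(\RR)}\le C\|f\|_{C^k(\RR)}$, the function $\varpi\circ p^{\circ(4j+7)}$ has $C^k$ norm at most $C^j$. So the norm of the second term of \eqref{eq:A} is at most
$$
C^jr_n\,r_{(j+1)^2}^{-k}=C^jr_n^{1-k(2/3)^{2j+2}} .
$$
This is again at most $C^j\theta_n$ when $j$ is large. Since $C^j\theta_{j^2}\to0$, the coefficients are smooth.
\end{step}

\begin{step}[Admissibility]
At $o$ we have $L_0=\partial_\tau$, and Lemma \ref{lem:Admissible}(1) applies by \eqref{eq:Thin}. The same criterion applies for $\tau\ge s_{j_0}$.

Now consider a step to level $n$. We claim that the forward integral curves of $\partial_\tau+R'g\,\partial_z$ remain in $E$. In all phases except the fourth, $\xi$ is constant along these curves, and the set \eqref{eq:Section} does not decrease. Indeed, $Q_\rho$ increases with $\rho$. The function $H$ is nondecreasing in the third phase because $z\le9r_{n+1}$ there, and in the fifth because $z\ge r_n\ge9r_{n+1}$ there. In the fourth phase the constraint on $(y,q)$ does not involve $\tau$ or $z$, and \eqref{eq:g_range} shows that the inequalities $R\le z\le9R$ are preserved. This proves the claim, and so the vector field is admissible.

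The remaining term $\theta_n\chi_2'G_{\rho_n}$ is present only in the second phase. There, $E$ contains the whole ellipse $\cE(z,\rho_n)$ through each of its points. This term is admissible by Lemma \ref{lem:G}.
\end{step}
This proves the proposition.
\end{proof}

\subsection{Transmission through one stage}
Let $\PP$ be a law on $E$-valued paths started at a point $x$ with $\tau(x)\le s_{j+1}$. We set
$$
\Delta_j(\PP)=\EE\left|D_j(X_{s_j-\tau(x)})-\varpi\big(D_{j+1}(X_{s_{j+1}-\tau(x)})\big)\right| .
$$

\begin{lem}[Error of a stage]
\label{lem:Stage}
If $j_0$ is large enough, then the following holds for all $j\ge j_0$. Let $\PP$ be as above, and suppose that it solves the martingale problem for $L_0$ up to the first time at which the clock equals $s_j$. Then $\Delta_j(\PP)\le2^{-j}$.
\end{lem}

\begin{proof}
We have $\tau(X_t)=\tau(x)+t$ for $t\le s_j-\tau(x)$. Consider a step to level $n$ in stage $j$. Let $\zeta$ be the value of $z/r_{n+1}$ at the beginning of the step, and let $\zeta'$ be the value of $z/r_n$ at its end. The coordinate $z$ moves only in the fourth phase, and $g$ is constant along the path during that phase. Hence $r_n\zeta'=r_{n+1}\zeta+(r_n-r_{n+1})g$, and so
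\begin{equation}
\label{eq:Write}
|\zeta'-g|\le8r_{n+1}/r_n\le8\theta_n .
\end{equation}

Suppose that the step is a root step. The pair $(y,q)$ moves only in the second phase. At the beginning of that phase the register is still at level $n+1$, so $q\le2\rho_{n+1}=2\theta_n^3\rho_n$. We may therefore apply Lemma \ref{lem:Root}(3) with $R=r_{n+1}$, $\rho=\rho_n$ and $\theta=\theta_n$. By \eqref{eq:g_root} and \eqref{eq:g_range} we have $p(g)=h^2$, and we obtain $\EE|p(g)-\zeta|\le C_0\sqrt{\theta_n}$. Let $\Lambda$ be the Lipschitz constant of $p$. Using \eqref{eq:Write}, we find that
\begin{equation}
\label{eq:Root_step}
\EE|p(\zeta')-\zeta|\le(C_0+8\Lambda)\sqrt{\theta_n}.
\end{equation}

Let $\zeta_0,\dots,\zeta_{4j+3}$ be the values of $\zeta'$ for the successive steps of the stage. Inequality \eqref{eq:Write} for the copy step gives
$$
\left|\zeta_0-\varpi\big(D_{j+1}(X_{s_{j+1}-\tau(x)})\big)\right|\le8\theta_{j^2},
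$$
and \eqref{eq:D} gives $D_j(X_{s_j-\tau(x)})=p^{\circ(4j+3)}(\zeta_{4j+3})$. From \eqref{eq:Telescope} and \eqref{eq:Root_step}, we conclude that
$$
\Delta_j(\PP)\le8\theta_{j^2}+(4j+3)\Lambda^{4j+3}(C_0+8\Lambda)\sqrt{\theta_{j^2}} .
$$
By \eqref{eq:Scales}, the right-hand side is at most $2^{-j}$ for all large $j$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:Smooth} and Corollary \ref{cor:PDE}}

\begin{proof}[Proof of Theorem \ref{thm:Smooth}]
Let $E$ and $L_0$ be given by \eqref{eq:E}, with $j_0$ as in Lemma \ref{lem:Stage}.

\setcounter{step}{0}
\begin{step}[Stability of a stage]
We claim that for each $j\ge j_0$ there is a number $\delta_j>0$ with the following property. Let $L$ have continuous coefficients which differ from those of $L_0$ by at most $1$ on $E$, and by at most $\delta_j$ on $E\cap\{\tau\le2s_j\}$. Then every solution $\PP$ for $L$ on $E$, started at a point with $\tau\le s_{j+1}$, satisfies
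\begin{equation}
\label{eq:Stable}
\Delta_j(\PP)\le2^{1-j}.
\end{equation}

Suppose not. Then there are such operators $L^{(n)}$, with $1/n$ in place of $\delta_j$, and solutions $\PP_n$ that violate \eqref{eq:Stable}. By \eqref{eq:Tight}, we may assume that the starting points converge and that $\PP_n\to\PP$ weakly. It follows that $\Delta_j(\PP)\ge2^{1-j}$. If $f$ is smooth and supported in $\{\tau<2s_j\}$, then $L^{(n)}f\to L_0f$ uniformly on $E$. So \eqref{eq:MP}, with $L_0$ in place of $L$, is a $\PP$-martingale for such $f$. Every smooth function agrees with such an $f$ near $\{\tau\le s_j\}$. By optional stopping, $\PP$ satisfies the hypothesis of Lemma \ref{lem:Stage}. This is a contradiction.
\end{step}

\begin{step}[The Kimura operator]
Cover $E\setminus\{o\}$ by countably many coordinate neighborhoods $U_l\subset\{\tau>0\}$, $l\ge1$, in each of which $E$ has the form $\{x_1,\dots,x_n\ge0\}$, with $n$ depending on $l$. Choose nonnegative functions $\psi_l\in C_c^\infty(U_l)$ such that the sets $\{\psi_l>0\}$ still cover $E\setminus\{o\}$. In the coordinates of $U_l$, let
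$$
M_l=\psi_l\Big(\sum_{i\le n}\big(x_i\partial_i^2+\partial_i\big)+\sum_{i>n}\partial_i^2\Big).
$$
By Lemma \ref{lem:Admissible}(2), the operator $M_l$ is admissible on $E$. It is a Kimura operator with positive weights near every point of $E$ at which $\psi_l>0$.

The support of $\psi_l$ meets $\{\tau\le2s_j\}$ for only finitely many $j\ge j_0$. Choose $c_l>0$ so small that $c_l\|M_l\|_{C^l(\RR^7)}$ is at most $2^{-l}$, and is at most $2^{-l}\delta_j$ for each of these $j$. Define
$$
L=L_0+\sum_{l\ge1}c_lM_l .
$$
The series converges in every $C^k$ norm, so $L$ has smooth coefficients. It is admissible on $E$, as a sum of admissible operators. Near a point of $E$ with $\psi_l>0$, we apply Lemma \ref{lem:Sum} to $c_lM_l$ and $L-c_lM_l$. This proves assertion (1). By the choice of the numbers $c_l$, inequality \eqref{eq:Stable} holds for all $j\ge j_0$.
\end{step}

\begin{step}[The solutions]
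Fix $\zeta\in[2,8]$. The map $s\mapsto5+\sqrt s$ sends $[1,9]$ into itself, and it is a right inverse of $p$ there. Hence, for each $J\ge j_0$, there is a point $x_J^\zeta\in E$ with $\tau(x_J^\zeta)=s_J$ and $D_J(x_J^\zeta)=\zeta$. These points converge to $o$. By \eqref{eq:Stable}, any solutions $\PP_J$ started at the points $x_J^\zeta$ satisfy \eqref{eq:Label_hyp}.

Lemma \ref{lem:Label} now gives a solution $\PP^\zeta$, started at $o$, under which the event $\{\lim_jD_j(X_{s_j})=\zeta\}$ has probability one. These events are pairwise disjoint, and they belong to $\cF_t$ for every $t>0$.
\end{step}
This proves assertion (2), and with it the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:PDE}]
Let $L$, $x_J^\zeta$ and $\PP^\zeta$ be as in the preceding proof. We first check that a solution started at $x\ne o$ never visits $o$. The coefficients of $L-\partial_\tau$ are smooth and vanish on $\{\tau\le0\}$, so they are $O(\tau^3)$ on $E$. Hence $L(1/\tau)\le C$ on $E\setminus\{o\}$. By optional stopping, the probability that the clock reaches a small number $\eps>0$ before time $t$ is at most $\eps(1/\tau(x)+Ct)$. We let $\eps\downarrow0$.

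For $j\ge j_0$, consider the continuous linear functional
$$
\lambda_j(f)=\EE^8f(X_{s_j})-\EE^2f(X_{s_j})
$$
on the Fr\'echet space $C^\infty(\RR^7)$. By \eqref{eq:Label}, we have $\lambda_j(D_j)\ge6-2^{3-j}>0$. By Baire's theorem, the functions $f$ with $\lambda_j(f)\ne0$ for all $j$ form a dense $G_\delta$ set.

Suppose that $u$ is a function as in assertion (1) for such an $f$, and choose $j$ with $s_j\le T$. Under a solution $\PP_J$ started at $x_J^\zeta$, It\^o's formula shows that $u(s_j-t,X_t)$ is a bounded local martingale for $t<s_j$. Therefore $u(s_j,x_J^\zeta)=\EE_Jf(X_{s_j})$. Passing to the limit along the sequence that defines $\PP^\zeta$, we get $u(s_j,o)=\EE^\zeta f(X_{s_j})$ for all $\zeta$. This contradicts $\lambda_j(f)\ne0$.

Finally, suppose that $(P_t)$ is a Feller semigroup whose generator extends $L$. Its Markov process solves the martingale problem, so we may use it to define the laws $\PP_J$ in the last step of the preceding proof. By \eqref{eq:Label} and the continuity of $P_{s_j}D_j$, we obtain $|P_{s_j}D_j(o)-\zeta|\le2^{2-j}$ for both $\zeta=2$ and $\zeta=8$. This is impossible.
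\end{proof}

\section{Non-uniqueness for every initial distribution}
\label{sec:Everywhere}

We now prove Theorem \ref{thm:Everywhere}. For a fixed $k$, the number of square roots in a stage can be kept bounded. We give each square root its own register, which makes the cusp semialgebraic. We then make the clock periodic, and add a Wright--Fisher diffusion that returns the process to the tip. The symbols $E$, $L$, $K_\tau$, $s_j$, $\theta_j$ and $D_j$ are given new meanings in this section.

\subsection{The state space}
Let $m$ be the least integer with $(3/2)^m\ge3k+1$, and let $N=3(m+1)$. Define
\begin{equation}
\label{eq:Constants}
\begin{gathered}
\nu_i=16(k+2)(3k+1)\,3^{m-i}2^i\quad(0\le i\le m),\qquad\nu=\nu_0,\\
M=9(2m+1)\sup\chi',\qquad\eps=(2^{\nu}M)^{-1/2}.
\end{gathered}
\end{equation}
We work first on $(\RR/3\ZZ)\times\RR^N\times\RR^N$, with coordinates $(\tau,w,\xi)$ and origin $o$. The vector $\xi$ consists of $m+1$ registers $(z_i,y_i,q_i)$, $0\le i\le m$. For $0\le\tau\le1$, let
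$$
K_\tau=\left\{\xi:0\le z_i\le M\tau^{\nu_i}\hbox{ and }(y_i,q_i)\in\cE(z_i,1)\hbox{ for all }i\right\}.
$$
Set $S=w_1+\dots+w_N$. Let $e\in\RR^N$ be the vector each of whose registers is $(2,0,2)$, and let $\eta=\xi-S^\nu e$. Then $(w,\eta)$ is a polynomial system of coordinates on $\RR^{2N}$. Define
$$
F=\left\{(w,\xi):0\le w_l\le1\hbox{ and }|\eta_l|\le w_l^\nu\hbox{ for all }l=1,\dots,N\right\}.
$$
The only point of $F$ with $w=0$ is the origin. At every point of $F$, we have
\begin{equation}
\label{eq:F_bounds}
S^\nu\le z_i\le3S^\nu,\qquad S^\nu\le q_i\le3S^\nu,\qquad|y_i|\le S^\nu.
\end{equation}

For $0\le\tau\le1$, let $\Sigma_\tau=F\cup([0,1]^N\times K_\tau)$. Let $V_*$ be the interior point of $F$ at which $\eta=0$ and all $w_l=1/2$. Choose a polynomial $\lambda$ that is positive on $[1,2]$, has $\lambda(1)=1$, and has vanishing derivatives of orders $1,\dots,k+1$ at both endpoints. We also require $\lambda(2)$ to be so small that
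\begin{equation}
\label{eq:Contract}
V_*+\lambda(2)(\Sigma_1-V_*)\subset F\cap\{w_l\le3/4\hbox{ for all }l\}.
\end{equation}
Let $\Sigma_\tau=V_*+\lambda(\tau)(\Sigma_1-V_*)$ for $1\le\tau<2$, and let $\Sigma_\tau=F$ for $2\le\tau<3$. The state space is
$$
E=\left\{(\tau,w,\xi):0\le\tau<3,\ (w,\xi)\in\Sigma_\tau\right\}.
$$
By \eqref{eq:Contract} and the inclusion $F\subset\Sigma_0$, the set $E$ is the union of three compact semialgebraic pieces, lying over $[0,1]$, $[1,2]$ and $[2,3]$. Each piece is the closure of its interior.

\subsection{The operator}
Let $t_j=2^{-3^j}$, $s_j=2t_j$ and $\theta_j=t_j^{k+2}$, so that $t_{j+1}=t_j^3$ and $\theta_{j+1}=\theta_j^3$. Let $P=\eps^{-2}p$, and define
$$
D_j=P^{\circ m}\big(z_m/t_j^{\nu_m}\big).
$$
Stage $j$ occupies the interval $[t_j,s_j]$, which we divide into $2m+1$ equal phases. For $0\le l\le2m$, let $\chi_l(\tau)=\chi((2m+1)(\tau/t_j-1)-l)$. Let $G^{(i)}$ be the operator \eqref{eq:G}, with $\rho=1$, acting on the $i$-th register. Let $h_{ij}$ be the function \eqref{eq:h} of $(y_i,q_i)$, with $R=t_j^{\nu_i}$, $\rho=1$ and $\theta=\theta_j$. We set
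\begin{equation}
\label{eq:Aj}
\begin{aligned}
A_j&=t_j^{\nu_0}\chi_0'\,\varpi(D_{j+1})\,\partial_{z_0}\\
&\quad+\sum_{i=0}^{m-1}\Big(\theta_j\chi_{2i+1}'\,G^{(i)}+t_j^{\nu_{i+1}}\chi_{2i+2}'\,(5+\eps h_{ij})\,\partial_{z_{i+1}}\Big).
\end{aligned}
\end{equation}
In the coordinates $(w,\eta)$, let
$$
W=\sum_{l=1}^N(1-w_l)\left(w_l\partial_{w_l}^2+2\nu\eta_l\partial_{w_l}\partial_{\eta_l}+\nu^2w_l^{2\nu-1}\partial_{\eta_l}^2\right).
$$
Choose a nonnegative function $\gamma\in C_c^\infty((2,3))$ with integral $8$. Write $V=(w,\xi)$, and let $j_0$ be a large integer, to be fixed below. We define
\begin{equation}
\label{eq:L_periodic}
L=\partial_\tau+
\begin{cases}
\sum_{j\ge j_0}\big(1-\chi(S/t_j)\big)A_j,&0\le\tau\le1,\\[2pt]
\big(\lambda'(\tau)/\lambda(\tau)\big)(V-V_*)\cdot\nabla_V,&1\le\tau\le2,\\[2pt]
\gamma(\tau)W,&2\le\tau\le3.
\end{cases}
\end{equation}

\begin{prop}[Properties of $L$]
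\label{prop:Periodic}
The operator \eqref{eq:L_periodic} has $C^k$ coefficients and is admissible on $E$.
\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}[Smoothness]
By the choice of $\lambda$ and $\gamma$, only the limit $\tau\downarrow0$ needs attention. Let $V$ range over a bounded set. In stage $j$, each function $(1-\chi(S/t_j))\chi_l'$ has $C^k$ norm at most $Ct_j^{-k-1}$. We also have
$$
\|\varpi(D_{j+1})\|_{C^k}\le Ct_j^{-3k\nu_m},\qquad
\|h_{ij}\|_{C^k}\le Ct_j^{-\nu_i/2-3(k+2)(4k+1)},
$$
the latter by Lemma \ref{lem:Root}(2). Note that $\nu_{i+1}-\nu_i/2=\nu_{i+1}/4$. Thus, after multiplication by the cutoff, the three kinds of terms in \eqref{eq:Aj} have $C^k$ norms bounded by $C$ times $t_j$ raised to the powers
$$
\nu_0-3k\nu_m-k-1,\qquad1,\qquad\frac{\nu_{i+1}}4-3(k+2)(4k+1)-k-1 .
$$
All three are at least $1$, because $\nu_0\ge(3k+1)\nu_m$ and $\nu_i\ge16(k+2)(3k+1)$. So these norms tend to zero as $j\to\infty$.
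\end{step}

\begin{step}[Admissibility for $0\le\tau<1$]
The sections $\Sigma_\tau$ increase on $[0,1]$, so $L$ is admissible wherever it equals $\partial_\tau$. It remains to consider points with $\tau\in[t_j,s_j]$ and $S<t_j$. Such a point has $\xi\in K_\tau$. Indeed, if it lies in $F$, then \eqref{eq:F_bounds} gives $z_i\le3t_j^\nu\le M\tau^{\nu_i}$, $q_i\le1$, and $y_i^2\le z_iq_i\le z_iQ_1(q_i)$.

At such a point the terms containing $G^{(i)}$ are admissible by Lemma \ref{lem:G}. By Lemma \ref{lem:Root}(1), we have $h_{ij}^2\le M(\tau/t_j)^{\nu_i}\le\eps^{-2}$, and so $5+\eps h_{ij}\in[4,6]$. By the definition of $M$, the coefficient of $\partial_{z_i}$ in $L$ therefore lies between $0$ and $Mt_j^{\nu_i-1}$. The last number is at most the derivative of $M\tau^{\nu_i}$ for $\tau\ge t_j$. Since $\cE(z,1)$ increases with $z$, Lemma \ref{lem:Admissible}(1) applies to the sum of $\partial_\tau$ and the terms in $\partial_{z_i}$.
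\end{step}

\begin{step}[Admissibility for $1\le\tau<3$]
For $1\le\tau<2$, the operator $L$ is a vector field whose integral curves remain in $E$. For $2\le\tau<3$, it suffices to show that each summand of $W$ is admissible on the planar set $\{0\le w\le1,\ |\eta|\le w^\nu\}$, where we omit the index $l$.

At the points of this set with $w=0$ or $w=1$, all coefficients vanish. For $0<w<1$, the second-order coefficient matrix is
$$
(1-w)\begin{pmatrix}w&\nu\eta\\ \nu\eta&\nu^2w^{2\nu-1}\end{pmatrix},
$$
which is nonnegative because $|\eta|\le w^\nu$. On the curve $\eta=\pm w^\nu$, this matrix annihilates the gradient of $w^\nu\mp\eta$. Moreover, $W(w^\nu\mp\eta)=\nu(\nu-1)(1-w)w^{\nu-1}\ge0$. So Lemma \ref{lem:Admissible}(2) applies.
\end{step}
This proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Everywhere}}

\begin{proof}[Proof of Theorem \ref{thm:Everywhere}]
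\setcounter{step}{0}
\begin{step}[Solutions started at $o$]
Fix $\zeta\in[2,8]$. The map $s\mapsto5+\eps\sqrt s$ sends $[1,9]$ into itself, and it is a right inverse of $P$ there. So there is a number $\bar\zeta\in[1,9]$ with $P^{\circ m}(\bar\zeta)=\zeta$. Let $x_J\in E$ be the point with $\tau=s_J$, $z_m=t_J^{\nu_m}\bar\zeta$, and all other coordinates zero. Then $D_J(x_J)=\zeta$ and $x_J\to o$. Let $\PP_J$ be any solution started at $x_J$. The clock runs at unit speed. As long as $\tau\le1$ we have $w=0$, and so the cutoffs in \eqref{eq:L_periodic} equal $1$.

Let $j_0\le j<J$. Each stage $l$ adds at most $9t_l^{\nu_i}$ to $z_i$. Since $G^{(i)}q_i=1-q_i\le1$, it adds at most $\theta_l$ to the expectation of $q_i$. Hence, at the beginning of stage $j$,
\begin{equation}
\label{eq:Residue}
z_i\le18t_{j+1}^{\nu_i}\le t_j\cdot t_j^{\nu_i},\qquad\EE_Jq_i\le2\theta_{j+1}=2\theta_j^3 .
\end{equation}

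Let $\zeta_i$ be the value of $z_i/t_j^{\nu_i}$ at the end of stage $j$. Number the phases from $0$ to $2m$. The coordinate $z_i$ moves only in phase $2i$, and the pair $(y_i,q_i)$ moves only in phase $2i+1$. By \eqref{eq:Aj} and \eqref{eq:Residue}, we have
$$
\left|\zeta_0-\varpi\big(D_{j+1}(X_{s_{j+1}-s_J})\big)\right|\le t_j,\qquad
\left|\zeta_{i+1}-(5+\eps h_{ij})\right|\le t_j,
$$
where $h_{ij}$ is evaluated at the end of phase $2i+1$. In particular, $\zeta_i\le10$. So Lemma \ref{lem:Root}(3) applies in phase $2i+1$, and it gives $\EE_J|h_{ij}^2-\zeta_i|\le C_0\sqrt{\theta_j}\le C_0t_j$. Since $P(5+\eps h_{ij})=h_{ij}^2$, we obtain $\EE_J|P(\zeta_{i+1})-\zeta_i|\le Ct_j$, where $C$ depends only on $k$.

By \eqref{eq:Telescope}, the left-hand side of \eqref{eq:Label_hyp} is at most $Ct_j$, with a new constant that depends only on $k$. We fix $j_0$ so large that this is at most $2^{1-j}$ for all $j\ge j_0$. Lemma \ref{lem:Label} then gives a solution $\PP^\zeta$, started at $o$, under which $D_j(X_{s_j})\to\zeta$ almost surely.
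\end{step}

\begin{step}[Every solution returns to $o$]
Consider any solution. Whenever the clock reaches the value $2$ from below, we have $w_l\le3/4$ for all $l$, by \eqref{eq:Contract}. During the next unit of time, $w$ solves the martingale problem for $\gamma(\tau)\sum_lw_l(1-w_l)\partial_{w_l}^2$ on the cube. This problem is well posed, because its moments are determined. So, conditionally on the past, the coordinates $w_l$ evolve as independent Wright--Fisher diffusions, run for a total time $8$.

The diffusion with generator $w(1-w)\partial_w^2$, started at $w$, is absorbed at $0$ with probability $1-w$. Its mean time to absorption at $\{0,1\}$ is $-w\log w-(1-w)\log(1-w)\le\log2$. Thus each $w_l$ ends at $0$ with probability at least $1/4-(\log2)/8>1/8$. If all of them do, then the process is at $o$ when the clock completes its period. This has conditional probability at least $8^{-N}$ in each full period. Hence the process visits $o$ infinitely often, almost surely.
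\end{step}

\begin{step}[Solutions with initial distribution $\mu$]
Fix one solution with initial distribution $\mu$. Define $\PP_\mu^\zeta$ by following this solution up to its first visit to $o$, and then following $\PP^\zeta$ from each visit to $o$ until the next one. Let $\sigma_1<\sigma_2<\cdots$ be the times of these visits. They are finite by the previous step, and they are at least $3$ apart. Concatenation of solutions at stopping times gives a solution \cite[Theorem 6.1.2]{Stroock_Varadhan}, so $\PP_\mu^\zeta$ is a solution. Under $\PP_\mu^\zeta$, we have $D_j(X_{\sigma_1+s_j})\to\zeta$ almost surely. This proves assertion (1).

To prove (2), we recover $\zeta$ from the marginal laws. The law of the path before $\sigma_1$ does not depend on $\zeta$. So the marginal laws determine the measure
$$
\pi^\zeta=\EE_\mu^\zeta\int_{\sigma_1}^\infty e^{-t}\,\mathbf 1_{\{X_t\in\,\cdot\,\}}\,dt .
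$$
After $\sigma_1$, the process lies in $\{0<\tau<1,\ w=0\}$ exactly during the intervals $(\sigma_n,\sigma_n+1)$. Indeed, $w$ is constant while $0\le\tau\le1$, and each period starts in $F$. The restriction of $\pi^\zeta$ to this set is therefore a positive multiple of
$$
\int_0^1e^{-t}\,\PP^\zeta(X_t\in\cdot)\,dt .
$$
Under $\PP^\zeta$ we have $\tau(X_t)=t$ for $0<t<1$, and the law of $X_t$ is weakly continuous in $t$. So this measure determines the law of $X_t$ under $\PP^\zeta$ for all $t\in(0,1)$. By \eqref{eq:Label}, it determines $\zeta$.
\end{step}

\begin{step}[Embedding in Euclidean space]
Let $\Gamma:\RR/3\ZZ\to\RR^2$ be a piecewise polynomial curve of class $C^{k+2}$ that is close in the $C^1$ norm to $(\cos(2\pi\tau/3),\sin(2\pi\tau/3))$. Then $\Gamma/|\Gamma|$ is a $C^{k+2}$ diffeomorphism onto the unit circle, and it is semialgebraic on $[0,3]$. The map
$$
(\tau,w,\xi)\longmapsto\Big((2+w_1)\frac{\Gamma(\tau)}{|\Gamma(\tau)|},\,w_2,\dots,w_N,\,\xi\Big)
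$$
is a $C^{k+2}$ diffeomorphism from a neighborhood of $E$ onto an open subset of $\RR^d$, where $d=2N+1=6m+7$. The image of $E$ is compact and is the closure of its interior. It is semialgebraic by the Tarski--Seidenberg theorem. The image of $L$ has $C^k$ coefficients.

The martingale property of \eqref{eq:MP} extends by approximation to $C^2$ functions. Hence the map carries solutions to solutions. In particular, the image operator has a solution from every point, so it is admissible, and assertions (1) and (2) carry over.
\end{step}
This proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABI}
E.~Abi Jaber, B.~Bouchard, and C.~Illand, \emph{Stochastic invariance of closed sets with non-Lipschitz coefficients}, Stochastic Process. Appl. \textbf{129} (2019), 1726--1748.

\bibitem{ABBP}
S.~R. Athreya, M.~T. Barlow, R.~F. Bass, and E.~A. Perkins, \emph{Degenerate stochastic differential equations and super-Markov chains}, Probab. Theory Related Fields \textbf{123} (2002), 484--520.

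\bibitem{Bass_Perkins}
R.~F. Bass and E.~A. Perkins, \emph{Degenerate stochastic differential equations with H\"older continuous coefficients and super-Markov chains}, Trans. Amer. Math. Soc. \textbf{355} (2003), 373--405.

\bibitem{Bru}
M.-F. Bru, \emph{Wishart processes}, J. Theoret. Probab. \textbf{4} (1991), 725--751.

\bibitem{Epstein_Mazzeo}
C.~L. Epstein and R.~Mazzeo, \emph{Degenerate diffusion operators arising in population biology}, Annals of Mathematics Studies, vol. 185, Princeton University Press, Princeton, NJ, 2013.

\bibitem{Ethier}
S.~N. Ethier, \emph{A class of degenerate diffusion processes occurring in population genetics}, Comm. Pure Appl. Math. \textbf{29} (1976), 483--493.

\bibitem{Ethier_Kurtz}
S.~N. Ethier and T.~G. Kurtz, \emph{Markov processes: Characterization and convergence}, Wiley, New York, 1986.

\bibitem{Filipovic_Larsson}
D.~Filipovi\'c and M.~Larsson, \emph{Polynomial diffusions and applications in finance}, Finance Stoch. \textbf{20} (2016), 931--972, arXiv:1404.0989.

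\bibitem{Freidlin}
M.~I. Freidlin, \emph{On the factorization of non-negative definite matrices}, Theory Probab. Appl. \textbf{13} (1968), 354--356.

\bibitem{Girsanov}
I.~V. Girsanov, \emph{An example of non-uniqueness of the solution of the stochastic equation of K.~It\^o}, Theory Probab. Appl. \textbf{7} (1962), 325--331.

\bibitem{HHJ}
M.~Hairer, M.~Hutzenthaler, and A.~Jentzen, \emph{Loss of regularity for Kolmogorov equations}, Ann. Probab. \textbf{43} (2015), 468--527.

\bibitem{Kallsen_Kruhner}
J.~Kallsen and P.~Kr\"uhner, \emph{On uniqueness of solutions to martingale problems --- counterexamples and sufficient criteria}, Electron. J. Probab. \textbf{25} (2020), arXiv:1607.02998.

\bibitem{Larsson_Pulido}
M.~Larsson and S.~Pulido, \emph{Polynomial diffusions on compact quadric sets}, Stochastic Process. Appl. \textbf{127} (2017), 901--926.

\bibitem{Nadirashvili}
N.~Nadirashvili, \emph{Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{24} (1997), 537--549.

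\bibitem{Phillips_Sarason}
R.~S. Phillips and L.~Sarason, \emph{Elliptic-parabolic equations of the second order}, J. Math. Mech. \textbf{17} (1968), 891--917.

\bibitem{Plis}
A.~Pli\'s, \emph{A smooth linear elliptic differential equation without any solution in a sphere}, Comm. Pure Appl. Math. \textbf{14} (1961), 599--617.

\bibitem{Pop_smooth}
C.~A. Pop, \emph{$C^0$-estimates and smoothness of solutions to the parabolic equation defined by Kimura operators}, J. Funct. Anal. \textbf{272} (2017), 47--82.

\bibitem{Pop_SDE}
C.~A. Pop, \emph{Existence, uniqueness and the strong Markov property of solutions to Kimura diffusions with singular drift}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5543--5579, arXiv:1406.0745.

\bibitem{Stroock_Varadhan}
D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional diffusion processes}, Springer, Berlin, 1979.

\bibitem{Tsirelson}
B.~S. Tsirelson, \emph{An example of a stochastic differential equation having no strong solution}, Theory Probab. Appl. \textbf{20} (1975), 416--418.

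\bibitem{Yamada_Watanabe}
T.~Yamada and S.~Watanabe, \emph{On the uniqueness of solutions of stochastic differential equations}, J. Math. Kyoto Univ. \textbf{11} (1971), 155--167.

\end{thebibliography}

\end{document}
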